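\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Null harmonic functions and harmonic morphisms]
{Null harmonic functions and harmonic morphisms\\ from Einstein--Weyl spaces}
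\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize We give short proofs of the two main theorems of E.~Loubeau and
R.~Pantilie on harmonic morphisms from four-dimensional Einstein--Weyl spaces
(Theorems \ref{thm:4to2} and \ref{thm:4to3}). Both come from the fact that a harmonic
function with null differential determines an eigenvector of the curvature operator.
The argument also lowers the number of foliations required in the first theorem from
five to three, which is optimal.}
\end{quote}

\section*{Introduction}

A map between Riemannian manifolds, or between Weyl spaces, is a \emph{harmonic
morphism} if its composition with every local harmonic function is again harmonic
(see \cite{BaiWoo}). J.C.~Wood \cite{Woo} related the harmonic morphisms from an
Einstein four-manifold to a surface to Hermitian structures. E.~Loubeau and
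R.~Pantilie \cite{LouPan} extended the theory to Weyl spaces (see also
\cite{LouPanII}). Their two main theorems determine

$\bullet$ the orientable real Einstein--Weyl spaces of dimension four which locally
carry five two-dimensional foliations producing harmonic morphisms
\cite[Theorem 6.4]{LouPan};

$\bullet$ the harmonic morphisms from a four-dimensional to a three-dimensional
Einstein--Weyl space \cite[Theorem 6.6]{LouPan}.

The proofs in \cite{LouPan}, which are the only ones we know of, have three stages.
First, the maps are shown to be twistorial by means of two identities for the Ricci
tensor, one for each dimension of the codomain. Next, anti-self-duality is obtained
from the theorem that three positive Hermitian structures force it (see \cite{Sal}),
or from D.M.J.~Calderbank's extension of the Jones--Tod correspondence \cite{Cal-sds}.
Finally, the Weyl connection is identified by quoting the classification of the
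Einstein--Weyl spaces which are anti-self-dual \cite{PedSwa}, \cite{Cal-F}, or
conformally flat \cite{EasTod}.

We use none of these quoted theorems, and no result of \cite{LouPan}. The self-dual
block $\cR_+$ of the curvature of a Weyl connection is a $3\times3$ matrix. Its
trace-free symmetric part is the self-dual Weyl tensor, and its skew part is given by
the self-dual Faraday form. In the above scheme the former is killed in the second
stage, and the vanishing of the latter is the substance of Calderbank's theorem
\cite{Cal-F}. We remove both at once, by linear algebra. For a suitable orientation,
\emph{a harmonic function with null differential gives a null eigenvector of $\cR_+$},
and four null eigenlines force $\cR_+$ to be scalar. A real foliation supplies two such
lines, whilst a harmonic morphism to a three-dimensional Einstein--Weyl space supplies
all of them. Schur's argument then identifies the connection. Apart from the standard
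decomposition of the curvature, only textbook tools are needed: the Ricci, Bianchi and
Gauss identities, and the theorems of Frobenius and Pfaff--Darboux.

Section \ref{section:null} contains the one computation on which the paper rests; it
is a form of Wood's theorem. The eigenvector property and its consequences are in
Section \ref{section:curv}. In Section \ref{section:twist} we reprove the classical
facts of twistor theory that we need, and reduce harmonic morphisms with
one-dimensional fibres to null harmonic functions. The two theorems are proved in
Section \ref{section:main}.

\section{Null harmonic functions on Weyl spaces} \label{section:null}

Manifolds are connected, and manifolds and maps are complex analytic. A \emph{real}
object is the complexification, near the real points, of a real analytic one, with
positive definite conformal structure; a bar denotes the corresponding conjugation.

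Let $(M^m,c,D)$ be a \emph{Weyl space}: $D$ is torsion free and
$Dg=-2\alpha\otimes g$ for each local representative $g$ of the conformal structure
$c$, where $\alpha$ is a one-form depending on $g$. Put
$R(X,X')=[D_X,D_{X'}]-D_{[X,X']}$. For \emph{orthogonal} vector fields $S,T$ we have
\[
g(D_XS,T)=-g(S,D_XT)\,,\qquad g(R(X,X')S,T)=-g(S,R(X,X')T)\,,
\]
and we use these rules without comment. The space is \emph{Einstein--Weyl} if
$\Ric(Y,Y)=0$ for all null vectors $Y$, where $\Ric(X,X')$ is the trace of
$T\mapsto R(T,X)X'$. A function is \emph{harmonic} if it is annihilated by the operator
\begin{equation} \label{e:Delta}
\Delta f=\trace_g(D\dif f)=\Delta_gf+(m-2)\,g(\alpha,\dif f)\,,
\end{equation}
where $\Delta_g$ is the Laplacian of $g$.

\begin{defn}
A function $f$, defined on a connected open set, is \emph{null} if $\dif f$ is nowhere
zero and $g(\dif f,\dif f)=0$.
\end{defn}

For any function $\chi$ of one variable,
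\begin{equation} \label{e:chi}
\Delta(\chi\circ f)=\chi'(f)\,\Delta f+\chi''(f)\,g(\dif f,\dif f)\,.
\end{equation}
So a function $f$ without critical points is null and harmonic exactly when $f$ and
$f^2$ are harmonic. In particular, \emph{submersive harmonic morphisms pull back null
harmonic functions to null harmonic functions}.

\begin{exm} \label{exm:foliations}
A foliation \emph{produces harmonic morphisms} if it is locally given by the fibres of
submersive harmonic morphisms. On a real Weyl space, the real foliations of
codimension two with this property are precisely those which are locally of the form
$\ker\dif f\cap\ker\dif\bar f$, with $f$ null and harmonic.

Indeed, by \eqref{e:Delta}, the harmonic functions on a two-dimensional Weyl space
with null coordinates $z,\tilde z$ are locally the sums $\chi_1(z)+\chi_2(\tilde z)$.
Given the foliation, we take for $f$ the pull-back of $z$. Given $f$, the null
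covectors $\dif f$, $\dif\bar f$ are independent, as $g(\dif f,\dif\bar f)>0$ at real
points, and $(f,\bar f)$ is a harmonic morphism by \eqref{e:chi}.
\end{exm}

If $f$ is null and $Y=\grad_gf$ then $\ker\dif f=Y^\perp$, and the symmetric form
$B=D\dif f$ satisfies
\begin{equation} \label{e:B}
B(X,T)=-g(Y,D_XT)=g(D_XY,T)\,,\qquad B(X,Y)=0\,,
\end{equation}
for any vector $X$ and any section $T$ of $Y^\perp$.

Now let $M$ be four-dimensional and oriented, so that
$\Lambda^2TM=\Lambda^+\oplus\Lambda^-$. We recall some linear algebra. A \emph{null
plane} is a subspace $p\subseteq T_xM$ with $p=p^\perp$. The null planes form two
$\C P^1$-bundles $P_+$ and $P_-$, and $p\mapsto\Lambda^2p$ identifies $P_\pm$ with the
bundle of conics of null lines in $\Lambda^\pm$. Two null planes of opposite types at
a point meet in a line. If $Y\neq0$ is null then $Y^\perp$ contains exactly one plane
$p_\pm$ of each type, and there is a frame $(Y,U_+,U_-,\widetilde Y)$ such that
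\[
p_\pm=\langle Y,U_\pm\rangle\,,\qquad g(Y,\widetilde Y)=g(U_+,U_-)=1\,,
\]
with all other products zero. In this frame $\Ric(Y,Y)$ is the sum of the two terms
$g(R(U_\pm,Y)Y,U_\mp)$. The first Bianchi identity for $U_+,U_-,Y$, paired with $Y$,
shows that these are equal. Hence, on an Einstein--Weyl space,
\begin{equation} \label{e:EW}
g(R(U_+,Y)Y,U_-)=g(R(U_-,Y)Y,U_+)=0\,.
\end{equation}

A null function $f$ thus determines two fields of null planes
$p_\pm\subseteq\ker\dif f$. We call $f$ \emph{positive} if $p_+$ is parallel along the
level hypersurfaces of $f$, and \emph{negative} if $p_-$ is.

The next lemma is essentially due to Wood \cite{Woo}; see \cite{BaiWoo-sfr} for $\C^4$
and \cite[Proposition 3.9, Lemma 5.1]{LouPan} for Weyl spaces. The identity in its
proof is a case of the Sachs equation of general relativity.

\begin{lem} \label{lem:sign}
A null function on an oriented four-dimensional Einstein--Weyl space is harmonic if
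and only if it is positive or negative.
\end{lem}
\begin{proof}
Use a local frame as above, with $Y=\grad_gf$. By \eqref{e:B},
$\Delta f=2B(U_+,U_-)$. As $p_\pm=p_\pm^\perp$, the field $p_\pm$ is parallel in a
direction $X$ if and only if $g(D_XY,U_\pm)=B(X,U_\pm)$ vanishes. This always holds for
$X=Y$. It holds for all $X\in Y^\perp$ if and only if $\Delta f=0$ and
$B(U_\pm,U_\pm)=0$. By analyticity, it remains to show that $B(U_+,U_+)B(U_-,U_-)=0$
when $f$ is harmonic.

In that case $B(p_+,p_-)=0$ and, both fields being parallel along $Y$, we get
$(D_YB)(U_+,U_-)=0$. Also, $D_{U_+}Y\equiv B(U_+,U_+)\,U_-$ modulo $Y$, by \eqref{e:B}.
Differentiating $B(Y,\cdot)=0$ and applying the Ricci identity, we find
\begin{align*}
B(U_+,U_+)B(U_-,U_-)&=B(D_{U_+}Y,U_-)=-(D_{U_+}B)(Y,U_-)\\
&=-(D_YB)(U_+,U_-)+g(R(U_+,Y)U_-,Y)\,,
\end{align*}
which is zero by \eqref{e:EW}.
\end{proof}

\section{Null harmonic functions and the curvature operator} \label{section:curv}

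Throughout this section $(M^4,c,D)$ is an oriented Einstein--Weyl space. Let
$R_0(X,X')$ be the skew-adjoint part of $R(X,X')$; the remaining part is a multiple of
the identity. Given $g$, define an endomorphism $\cR$ of $\Lambda^2TM$ by
\[
g\bigl(\cR(S\wedge T),X\wedge X'\bigr)=g\bigl(R_0(X,X')T,S\bigr)\,.
\]
As $\Lambda^+$ and $\Lambda^-$ are spanned by their null lines, \eqref{e:EW} says that
$\cR$ preserves them; let $\cR_\pm$ be its restrictions. These need not be
self-adjoint. By the standard decomposition of the curvature (see \cite{AtHiSi},
\cite{Cal-F}), the trace-free self-adjoint part of $\cR_\pm$ is the half $W_\pm$ of the
Weyl tensor of $c$. If $Dg=0$ then $\cR_\pm=W_\pm+\frac{s}{12}\Id$, where $s$ is the
scalar curvature of $g$. One calls $(M^4,c)$ \emph{anti-self-dual} if $W_+=0$.

The following observation is the key to both theorems.

\begin{lem} \label{lem:eigen}
If $f$ is a positive null function then $\Lambda^2p_+$ is an eigenline of $\cR_+$ at
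each point.
\end{lem}
\begin{proof}
Since $p_+$ is parallel along the level hypersurfaces, $R(X,X')$ preserves it for all
$X,X'\in Y^\perp$; so $g(R(X,X')Y,U_+)=0$. Therefore $\cR(U_+\wedge Y)$ belongs to
$\bigl(\Lambda^2(Y^\perp)\bigr)^\perp=Y\wedge TM$. It also belongs to $\Lambda^+$, and
$(Y\wedge TM)\cap\Lambda^+=\Lambda^2p_+$.
\end{proof}

\begin{rem} \label{rem:four}
1) An endomorphism of a three-dimensional complex Euclidean space with four distinct
null eigenlines is scalar. Indeed, no three points of a nonsingular conic are
collinear, so the four lines form a projective frame.

2) For Einstein metrics, Lemma \ref{lem:eigen} also follows from the Goldberg--Sachs
theorem (see \cite{ApoGau}). The argument above involves no derivative of the
curvature, and it constrains the skew part of $\cR_+$ as well.
\end{rem}

A \emph{hyper-Hermitian structure} is a triple of integrable orthogonal complex
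structures $J_1,J_2,J_3$ satisfying the quaternion relations. Its \emph{Obata
connection} is the unique torsion free connection for which they are parallel. The
structure is \emph{positive} if the eigenplanes of the $J_j$ lie in $P_+$.

The next result is Schur's argument. It is the elementary part of the theorem of
\cite{PedSwa}, \cite{Cal-F}, in which only $W_+=0$ is assumed.

\begin{prop} \label{prop:Schur}
Suppose that $\cR_+=a\,\Id$ for a function $a$. Then $(M^4,c)$ is anti-self-dual and
either

{\rm (i)} $a=0$ and, locally, $D$ is the Obata connection of a positive
hyper-Hermitian structure, or

{\rm (ii)} $a$ is nowhere zero and $D$ is the Levi-Civita connection of $ag$, which is
an Einstein metric of nonzero scalar curvature.
\end{prop}
\begin{proof}
Clearly $W_+=0$. Identify $X\wedge X'$ with the endomorphism
$T\mapsto g(X',T)X-g(X,T)X'$. The resulting splitting
$\mathfrak{co}(TM)=\C\,\Id\oplus\mathfrak{so}_+\oplus\mathfrak{so}_-$ into commuting
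ideals is parallel, and the $\mathfrak{so}_+$-component of $R(X,X')$ is
$a\,(X\wedge X')_+$. This endomorphism is obtained from the tensor $ag$ by parallel
linear operations. So, if we write $D(ag)=\gamma\otimes g$, the second Bianchi identity
gives
\[
\gamma(X_1)(X_2\wedge X_3)_++\gamma(X_2)(X_3\wedge X_1)_+
+\gamma(X_3)(X_1\wedge X_2)_+=0\,.
\]
For orthonormal $X_1,X_2,X_3$ these three bivectors are a basis of $\Lambda^+$. Hence
$\gamma=0$; that is, $ag$ is parallel.

If $a$ is not identically zero, (ii) follows. If $a=0$ then the bundle
$\mathfrak{so}_+$ is flat, so a quaternionic triple in one of its fibres extends
locally to a parallel triple. This is integrable because $D$ is torsion free.
\end{proof}

If the Weyl space is real then the triple in (i) can be chosen real, and in (ii) one
of $\pm ag$ is positive definite.

\section{Harmonic morphisms and twistor distributions} \label{section:twist}

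For an oriented Weyl space $(M^4,c,D)$, let $\sD_\pm\subseteq TP_\pm$ be the horizontal
distribution of $D$. The \emph{twistor distribution} $\sF\subseteq\sD_+$ assigns to
each $p\in P_+$ the horizontal lift of the plane $p$. When $\sF$ is integrable, its
local leaf space is the \emph{twistor space} $Z(M)$.

Part (a) of the next lemma is classical \cite{AtHiSi}, \cite{War}, and part (b) is
Wood's construction \cite{Woo}.

\begin{lem} \label{lem:contact}
Let $D$ be the Levi-Civita connection of an anti-self-dual Einstein metric $g$ with
scalar curvature $s\neq0$.

{\rm (a)} $\sF$ is integrable and $\sD_+$ is the preimage of a contact distribution on
$Z(M)$.

{\rm (b)} Any $p_0\in P_+$ is a value of the field $p_+$ of some positive null function.
\end{lem}
\begin{proof}
Let $(Y,U)$ be a local frame of the tautological plane bundle over $P_+$. Then $\sD_+$
is the kernel of the one-form $\theta=g(DY,U)$. Along $\sD_+$, which we identify with
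the pull-back of $TM$, the derivatives of $Y$ and $U$ stay in the null plane
$\langle Y,U\rangle$. Hence, for $X,X'\in\sD_+$,
\[
\dif\theta(X,X')=g(R(X,X')Y,U)=\tfrac{s}{12}\,g(U\wedge Y,X\wedge X')\,.
\]
This form has rank two and kernel $\sF$. By the Pfaff--Darboux theorem, there are
independent functions $z_0,z_1,z_2$, vanishing at $p_0$, such that
$\sD_+=\ker(\dif z_0-z_2\,\dif z_1)$ near $p_0$. Then $\sF=\bigcap_j\ker\dif z_j$,
which proves (a).

The hypersurface $z_0=0$ is horizontal at $p_0$, so it is locally the image of a
section $p$ of $P_+$. Let $f=z_1\circ p$. The tangent spaces of the submanifolds
$\{z_0=0,\ z_1=\text{const}\}$ contain $\sF$ and are contained in $\sD_+$. The first
fact gives $\grad_gf\in p^\perp=p$, so that $f$ is null with $p_+=p$. The second says
that $f$ is positive.
\end{proof}

For a Weyl space $(N^3,c_N,D^N)$, let $P_N$ be the $\C P^1$-bundle of degenerate planes
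$q=Y^\perp$, with $Y\neq0$ null. Its twistor distribution $\sG$ assigns to $q$ the
horizontal lift of $q$, and $Z(N)$ is the local leaf space when $\sG$ is integrable.
We call a null function $u$ on $N$ \emph{twistorial} if its level surfaces are totally
geodesic. A local section $q$ of $P_N$ is, locally, of the form $\ker\dif u$ with $u$
twistorial if and only if $\sG$ is tangent to its image: both conditions mean that $q$
is parallel along itself.

\begin{lem}[cf.\ \cite{Hit}] \label{lem:dim3}
Let $(N^3,c_N,D^N)$ be Einstein--Weyl. Then $\sG$ is integrable, any $q_0\in P_N$ is a
value of $\ker\dif u$ for some twistorial function $u$, and twistorial functions are
harmonic.
\end{lem}
\begin{proof}
Let $h$ represent $c_N$ and write $q=Y^\perp=\langle Y,U\rangle$ with $h(U,U)=1$. Then
$h(R(U,Y)Y,U)=\Ric(Y,Y)=0$, so $R(U,Y)$ preserves $q$. Hence the bracket of two
sections of $\sG$ is horizontal. It projects into $q$, because $D^N$ is torsion free and
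the tautological plane is parallel in horizontal directions. So $\sG$ is integrable.

A hypersurface through $q_0$ which is a union of local leaves of $\sG$, and is
transversal to the fibre, gives the required $u$. Finally, for any twistorial $u$,
\eqref{e:B} gives $\Delta u=(D^N\dif u)(U,U)=-\dif u(D^N_UU)=0$.
\end{proof}

Let $\phi:M^4\to N^3$ be a submersion with nowhere degenerate fibres, and put
$\sV=\ker\dif\phi$, $\sH=\sV^\perp$. It is \emph{horizontally conformal} if
$\dif\phi|_{\sH}$ is conformal; equivalently, if null covectors pull back to null
covectors. Suppose that this holds and that $M$ is oriented. The preimages under
$\dif\phi$ of the degenerate planes are then the degenerate hyperplanes containing
$\sV$. Each of these is $p\oplus\sV$ for exactly one null plane $p$ of each type, and
every null plane occurs. Therefore
\[
\varPhi_\pm:P_\pm\to P_N\,,\qquad p\mapsto\dif\phi(p)\,,
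\]
identifies $P_\pm$ with $\phi^*(P_N)$. Put $\sE_\pm=(\dif\varPhi_\pm)^{-1}(\sG)$. At
$p$, this distribution projects isomorphically onto $p\oplus\sV$, and its subspace
$\ker\dif\varPhi_\pm$ projects onto $\sV$.

The map $\phi$ is \emph{twistorial} \cite{PanWoo} if it is horizontally conformal and
$\dif\varPhi_+(\sF)\subseteq\sG$; that is, $\sF\subseteq\sE_+$. If the twistor spaces
exist, $\varPhi_+$ then induces the \emph{twistorial representation}
$Z(\phi):Z(M)\to Z(N)$. For a horizontally conformal $\phi$ we have
\begin{equation} \label{e:ED}
\sE_+\subseteq\sD_+\quad\Longleftrightarrow\quad
\phi\text{ is twistorial and }\ker\dif\varPhi_+\subseteq\sD_+\,.
\end{equation}
Indeed, the left-hand side makes $\sE_+$ the horizontal lift of $p\oplus\sV$, whilst the
right-hand side gives $\sE_+=\sF\oplus\ker\dif\varPhi_+$.

\begin{prop}[cf.\ {\cite[Theorem 4.4(a), Corollary 6.2]{LouPan}}] \label{prop:ED}
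Let $\phi:M^4\to N^3$ be a submersion with nowhere degenerate fibres between
Einstein--Weyl spaces, with $M$ oriented. Then $\phi$ is a harmonic morphism if and only
if it is horizontally conformal and $\sE_+\subseteq\sD_+$ or $\sE_-\subseteq\sD_-$.

If $\sE_+\subseteq\sD_+$ then $u\circ\phi$ is positive for every twistorial function
$u$, and $\cR_+$ is scalar; similarly for the other sign.
\end{prop}
\begin{proof}
By Lemma \ref{lem:dim3}, every nonzero null covector of $N$ is the differential of a
twistorial function $u$, and $u$ is null and harmonic. If $\phi$ is a harmonic morphism
then $u\circ\phi$ is null, so $\phi$ is horizontally conformal. We may therefore assume
horizontal conformality throughout.

Let $u$ be twistorial and $q=\ker\dif u$. The plane fields of the null function
$f=u\circ\phi$ satisfy $\varPhi_\pm\circ p_\pm=q\circ\phi$. As $\dif q$ maps
$\ker\dif u$ into $\sG$, it follows that $\dif p_\pm$ maps $\ker\dif f$ onto $\sE_\pm$.
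So $f$ is positive if and only if $\sE_+\subseteq\sD_+$ along $p_+$, and negative if and
only if $\sE_-\subseteq\sD_-$ along $p_-$.

If $\phi$ is a harmonic morphism, Lemma \ref{lem:sign} now shows that the connected
manifold $\phi^*(P_N)$ is covered by the two analytic subsets on which these inclusions
hold. Hence one of them holds everywhere.

Conversely, let $\sE_+\subseteq\sD_+$. Then $u\circ\phi$ is positive, and so harmonic,
for all twistorial $u$. Every plane in $P_+$ arises from such a function, so $\cR_+$ is
scalar by Lemma \ref{lem:eigen} and Remark \ref{rem:four}(1). For any function $v$ on
$N$, the chain rule gives
\[
\Delta(v\circ\phi)=\lambda^2\,(\Delta v)\circ\phi+\dif v(\tau)\,,
\]
where $\lambda^2$ is the conformal factor of $\dif\phi|_{\sH}$ and
$\tau=\trace_g(D\dif\phi)$. Taking $v$ twistorial, we see that all null covectors
annihilate $\tau$. Thus $\tau=0$, and $\phi$ is a harmonic morphism.
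\end{proof}

\section{Harmonic morphisms to spaces of dimensions two and three}
\label{section:main}

Recall that $D$ is \emph{the Weyl connection of a Hermitian structure} $J$ on $(M^4,c)$
if $\trace_g(DJ)=0$. The case $k=5$ of the following result is
\cite[Theorem 6.4]{LouPan}. The sorting of the foliations by orientation, and the
division into two cases, are taken from the proof given there.

\begin{thm} \label{thm:4to2}
Let $k\geq3$. An orientable real Einstein--Weyl space $(M^4,c,D)$ locally admits $k$
distinct real two-dimensional foliations producing harmonic morphisms if and only if
at least one of the following holds:

{\rm (i)} locally, $D$ is the Weyl connection of a Hermitian structure on $(M^4,c)$;

{\rm (ii)} $(M^4,c)$ is anti-self-dual for one of its orientations and, locally, $D$ is
the Levi-Civita connection of an Einstein metric in $c$.
\end{thm}
\begin{proof}
Suppose that there are three such foliations near a real point. By Example
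\ref{exm:foliations} and Lemma \ref{lem:sign}, we can orient $M$ so that two of them
are given by positive null functions $f_1,f_2$. Let $p_1,p_2$ be the corresponding
sections of $P_+$. The conjugate $\bar f_j$ is also positive, with plane field
$\bar p_j$, and $p_j\cap\bar p_j=0$ because there are no nonzero real null vectors.

If the four fields $p_1,\bar p_1,p_2,\bar p_2$ are distinct then their values are
distinct on a nonempty open set. By Lemma \ref{lem:eigen} and Remark \ref{rem:four}(1),
$\cR_+$ is scalar there, and hence on $M$. Proposition \ref{prop:Schur} gives (i) or
(ii).

Otherwise we may assume $p_1=p_2$, after replacing $f_2$ by $\bar f_2$ if necessary.
The foliations being distinct, $\ker\dif f_1+\ker\dif f_2=TM$ on a dense open set. So
$p_1$ is parallel, and so is $\bar p_1$. The real orthogonal almost complex structure
with these eigenplanes is parallel, hence integrable, and (i) holds.

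Conversely, assume (i), and let $f$ be a $J$-holomorphic function without critical
points. The relation $\dif f\circ J={\rm i}\,\dif f$ shows that $f$ is null.
Differentiating it and taking the trace gives
${\rm i}\,\Delta f=\dif f(\trace_g(DJ))=0$, since $D\dif f$ is symmetric and $J$ is
skew. So, if $w_1,w_2$ are $J$-holomorphic coordinates, the functions $w_1+tw_2$,
$t\in\C$, give infinitely many foliations of the required kind.

Assume (ii). If the scalar curvature is zero then $\cR_+=0$, and (i) holds by
Proposition \ref{prop:Schur}. If not, Lemmas \ref{lem:contact}(b) and \ref{lem:sign}
give a foliation of the required kind for each $p_0\in P_+$ over a given real point.
Its normal plane at that point has just two null lines, one in $p_0$ and one in
$\bar p_0$. So the foliation determines $\{p_0,\bar p_0\}$, and we obtain infinitely
many distinct germs.
\end{proof}

We need two more notions to state the second theorem.

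\begin{defn}[see \cite{GauTod}, \cite{LouPan}, \cite{BaiWoo}]
1) A Weyl space $N^3$ is \emph{Gauduchon--Tod} if it has three mutually orthogonal
nondegenerate conformal foliations by geodesics $\sV_1,\sV_2,\sV_3$, with orientable
orthogonal complements (which is automatic locally). Let $q_j,\tilde q_j$ be the two
fields of degenerate planes containing $\sV_j$. The hyper-Hermitian structure
\emph{induced} by a twistorial map $\phi:M^4\to N^3$ is the one for which $\varPhi_+$
maps the eigenplanes of $J_j$ to $q_j$ and $\tilde q_j$.

2) A harmonic morphism with one-dimensional fibres is \emph{of warped product type} if
it is locally the projection of a metric $\dif t^2+r(t)^2h$ onto $h$.
\end{defn}

\begin{thm}[{\cite[Theorem 6.6]{LouPan}}] \label{thm:4to3}
Let $\phi:(M^4,c_M,D^M)\to(N^3,c_N,D^N)$ be a submersion with nowhere degenerate fibres
between Einstein--Weyl spaces.

{\rm (a)} Suppose that $(M^4,c_M)$ is orientable. Then $\phi$ is a harmonic morphism if
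and only if, for one of the orientations, $(M^4,c_M)$ is anti-self-dual, $\phi$ is
twistorial and, locally, one of the following holds:

\quad{\rm (i)} $N^3$ is Gauduchon--Tod, and the induced hyper-Hermitian structure has
Obata connection $D^M$;

\quad{\rm (ii)} $D^M$ is the Levi-Civita connection of an Einstein metric $g$ in $c_M$
of nonzero scalar curvature, and the fibres of $Z(\phi)$ are tangent to the contact
distribution which $g$ defines on $Z(M)$.

{\rm (b)} Suppose that $(M^4,c_M)$ is nonorientable. Then $\phi$ is a harmonic morphism
if and only if, locally, $D^M$ and $D^N$ are the Levi-Civita connections of metrics of
constant curvature in $c_M$ and $c_N$, for which $\phi$ is a harmonic morphism of warped
product type.
\end{thm}
\begin{proof}
(a) Note first that, if $\phi$ is twistorial and $D^M$ is as in Lemma
\ref{lem:contact}, then $\sE_+$ and $\sD_+$ are the preimages of $\ker\dif Z(\phi)$ and
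of the contact distribution. So the tangency in (ii) means that $\sE_+\subseteq\sD_+$.

Let $\phi$ be a harmonic morphism. By Proposition \ref{prop:ED}, we can orient $M$ so
that $\sE_+\subseteq\sD_+$ and $\cR_+=a\,\Id$. Then $\phi$ is twistorial, by
\eqref{e:ED}. By Proposition \ref{prop:Schur}, $M$ is anti-self-dual, and (ii) holds
unless $a=0$.

If $a=0$, let $J_1,J_2,J_3$ be a local parallel positive hyper-Hermitian structure. The
two eigenplane fields of $J_j$ are horizontal sections of $P_+$, so $\sE_+$ is tangent
to their images. Hence they descend locally, through $\varPhi_+$, to sections
$q_j,\tilde q_j$ of $P_N$ with $\sG$ tangent to their images. Thus $q_j=\ker\dif u_j$ and
$\tilde q_j=\ker\dif\tilde u_j$ for twistorial functions $u_j,\tilde u_j$. The foliation
$\sV_j=q_j\cap\tilde q_j$ is geodesic, its leaves being intersections of totally geodesic
surfaces. It is conformal, as it is defined by the horizontally conformal map
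$(u_j,\tilde u_j)$ to $(\C^2,\dif z\,\dif\tilde z)$. If $V$ spans $\sV$ then
$V\mp{\rm i}J_jV$ lie in the two eigenplanes of $J_j$, so $\dif\phi(J_jV)$ spans $\sV_j$.
The vectors $J_jV$ are horizontal, non-null and mutually orthogonal, and (i) follows.

For the converse, by Proposition \ref{prop:ED}, it suffices to prove
$\sE_+\subseteq\sD_+$. We have seen this in case (ii). In case (i), lift a vector
$V\in\sV_x$ to $\sD_+$ and to $\ker\dif\varPhi_+$. The two lifts differ by a vector field
on the projective line $(P_+)_x$. This field vanishes at the six eigenplanes of
$J_1,J_2,J_3$, since these are parallel and are pulled back from $N$. So it is zero, and
\eqref{e:ED} applies.

(b) The condition is obviously sufficient. Let $\phi$ be a harmonic morphism, and apply
Proposition \ref{prop:ED} on the oriented double cover of $M$, which is connected. The
deck transformation exchanges $P_+$ and $P_-$, so both inclusions hold. From now on we
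work locally.

Both $\cR_+$ and $\cR_-$ are scalar. If one of them is nonzero then, by Proposition
\ref{prop:Schur}, $D^M$ preserves an Einstein metric with $W_\pm=0$. If both vanish then
each $R(X,X')$ is a multiple of the identity, and the first Bianchi identity gives
$R=0$. In either case $D=D^M$ is the Levi-Civita connection of a metric $g$ in $c_M$ of
constant curvature.

For any twistorial $u$, the function $u\circ\phi$ is both positive and negative. So the
line $p_+\cap p_-$, spanned by its gradient, is parallel along the fibres of $\phi$. Let
$V$ be a unit section of $\sV$, and let $X$ be the horizontal lift of a nowhere zero
null vector field on $N$. By Lemma \ref{lem:dim3}, we have just shown that $D_VX$ is a
multiple of $X$. As such fields span $\sH$, we get $D_VV=0$. Further,
$[V,X]=D_VX-D_XV$ is both vertical and horizontal, so $D_XV=D_VX$. By Remark
\ref{rem:four}(1), $DV|_{\sH}=\mu\,\Id$ for a function $\mu$.

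Hence $DV$ is self-adjoint, and $V=\grad_gt$ for a function $t$. For horizontal $X,X'$,
constant curvature gives $0=R(X,X')V=X(\mu)X'-X'(\mu)X$, so $\mu$ depends only on $t$.
Since $\mathcal{L}_V(g-\dif t^2)=2\mu\,(g-\dif t^2)$, we obtain
\[
g=\dif t^2+r(t)^2\phi^*h\,,\qquad r'=\mu r\,,
\]
with $h$ in $c_N$. By the Gauss equation, $h$ has constant curvature. Finally,
$\Delta_g(u\circ\phi)=r^{-2}(\Delta_hu)\circ\phi$, so every twistorial $u$ is harmonic
for $h$ as well as for $D^N$. Writing $D^Nh=-2\alpha\otimes h$, we see from
\eqref{e:Delta} that $\alpha$ is orthogonal to all null covectors. Thus $\alpha=0$, and
$D^N$ is the Levi-Civita connection of $h$.
\end{proof}

We finish by showing that Theorem \ref{thm:4to2} fails for $k=2$.

\begin{exm}
Let $m,b>0$, $A=x^2-2mx-b^2$, $C=b^2-y^2$ and $\Sigma=x^2-y^2$. For $|y|<b$ and $x$
large, the Riemannian Kerr metric is
\[
g=\Sigma\Bigl(\frac{\dif x^2}{A}+\frac{\dif y^2}{C}\Bigr)
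+\frac{A}{\Sigma}\,(\dif t+y^2\dif\psi)^2+\frac{C}{\Sigma}\,(\dif t+x^2\dif\psi)^2\,.
\]
It is well known to be Ricci-flat, with $W_+$ and $W_-$ both nonzero. So its
Levi-Civita connection does not satisfy (ii) of Theorem \ref{thm:4to2}. Nor does it
satisfy (i): a Hermitian surface with coclosed K\"ahler form is K\"ahler, and a
Ricci-flat K\"ahler surface is anti-self-dual.

Define $f_\pm$ by $\dif f_\pm=\dif x/A\pm\dif y/C+{\rm i}\,\dif\psi$. These functions are
null, because $\Sigma\,g(\dif\psi,\dif\psi)=1/A+1/C$. The volume density of $g$ is
$\Sigma$, and $\Sigma\grad_gf_\pm$ is the sum of $\partial_x\pm\partial_y$ and a
combination of $\partial_t,\partial_\psi$ with coefficients depending only on $x,y$.
Hence $f_\pm$ are harmonic. They define two distinct real foliations which produce
harmonic morphisms.
\end{exm}

\end{document}
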